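\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Short Proofs for Dynamic Flows\\ with Adaptive Route Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{instantaneous dynamic equilibrium (IDE)}, flow in a network of fluid queues is routed at every node along a path that is shortest under the present queue lengths. We give short proofs of the main theorems of Graf, Harks and Sering on these flows:
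\begin{enumerate}
\item IDE flows exist in every network. For arbitrary locally integrable inflow rates, this needs only the Arzel\`a--Ascoli theorem.
\item With one sink and finitely lasting inflow, every IDE flow terminates. The proof consists of two extremal choices of an edge.
\item With two sinks, it can happen that no IDE flow terminates, even with unit capacities and transit times or with a single source. We replace the original construction, built from 270 gadgets, by one based on a network with 30 nodes.
\end{enumerate}
The new network is planar, which also answers a question of these authors.
\end{abstract}

\section{Introduction}

In the queueing model of Vickrey~\cite{Vickrey}, each edge of a directed graph has a transit time and a capacity, and flow in excess of the capacity waits at the entrance of the edge. Graf, Harks and Sering~\cite{GHS} combined this model with the behavior of drivers who follow a navigation device. At each node, a particle looks at the queues as they are now and takes the first edge of a shortest path to its sink. The resulting flows are called instantaneous dynamic equilibria (IDE).

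Their theorems say that IDE flows always exist, that they bring all flow to its destination if there is one sink, and that they may fail to do so if there are two. We reprove all of these statements. The largest simplification concerns the last one, and we begin by describing its idea.

\subsection{An Example}

Two towns are joined by fourteen one-way roads of alternating direction. Every road ends in a bottleneck, and some way before the bottleneck it offers a U-turn onto the next road (Figure~\ref{fig:net}). The drivers in either town want to reach the other one, so they pick the road with the shortest queue. While they are under way, a platoon of other drivers joins this queue. When they reach the U-turn, the queue ahead is so long, and the queue on the way back so short, that it looks better to return and take another road. By returning, they become the platoon that blocks the next road for the drivers from the other town. With suitable transit times this repeats forever, and nobody arrives.

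\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  nd/.style={circle,draw,inner sep=0pt,minimum size=9mm,font=\small},
  lb/.style={font=\footnotesize}]
\node[nd] (a) at (0,0) {$t_{k+1}$};
\node[nd] (b) at (7.5,0) {$t_k$};
\node[nd] (v) at (2.5,1) {$v_k$};
\node[nd] (w) at (5,1) {$w_k$};
\node[nd] (vv) at (5,-1) {$v_{k+1}$};
\node[nd] (ww) at (2.5,-1) {$w_{k+1}$};
\draw[->,very thick] (a) -- node[lb,above,sloped] {$(13,7)$} (v);
\draw[->,very thick] (v) -- node[lb,above] {$(7,7)$} (w);
\draw[->] (w) -- node[lb,above,sloped] {$(1,1)$} (b);
\draw[->,very thick] (b) -- node[lb,below,sloped] {$(13,7)$} (vv);
\draw[->,very thick] (vv) -- node[lb,below] {$(7,7)$} (ww);
\draw[->] (ww) -- node[lb,below,sloped] {$(1,1)$} (a);
\draw[->,very thick] (v) -- node[lb,right] {$(7,7)$} (ww);
\draw[->,very thick,dashed] (5,2.1) node[lb,above] {from $v_{k-1}$} -- (w);
\draw[->,very thick,dashed] (vv) -- (5,-2.1) node[lb,below] {to $w_{k+2}$};
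\begin{scope}[xshift=9.3cm,yshift=-1.1cm,x=0.07cm,y=0.05cm]
\draw[->] (0,0) -- (56,0) node[lb,right] {$\theta$};
\draw[->] (0,0) -- (0,50) node[lb,above] {$Q(\theta)$};
\draw[very thick] (0,0) -- (7,42) -- (49,0);
\draw[dotted] (0,42) node[lb,left] {$42$} -- (7,42) -- (7,0) node[lb,below] {$7$};
\node[lb,below] at (49,0) {$49$};
\end{scope}
\end{tikzpicture}
\caption{Left: two consecutive roads, with edge labels $(\tau_e,\nu_e)$. Right: one period of the queue at a bottleneck.}
\label{fig:net}
\end{figure}

\subsection{Related Work}

For right-constant inflow rates, existence is proved in~\cite{GHS} by extending a partial equilibrium with the help of a system for the derivatives of the distance labels, modelled on the thin flows of Koch and Skutella~\cite{KS}. For general inflow rates, the extension comes from Br\'ezis' theorem on variational inequalities in function spaces. Later existence theorems cover more general models and also rest on infinite-dimensional variational inequalities or fixed points, see Graf, Harks, Kollias and Markl~\cite{GHKM} and Graf, Harks and Markl~\cite{GHM}. We use instead the classical method of Euler polygons, as for differential inclusions~\cite{AC}. The approximating flows, in which routes are updated periodically, are used in~\cite{GHKM} to compute approximate equilibria.

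The termination proof in~\cite{GHS} treats acyclic networks first and then grows a subgraph around the sink by induction. Graf and Harks~\cite{GHpoa} refined this to a bound on the termination time. We keep the underlying observation that small queues cannot divert flow away from the sink, but need neither the acyclic case nor the induction.

Endless cycling was found by Ismaili~\cite{Ismaili} in a discrete model. For the present model, the only construction we know is that of~\cite{GHS}. It arranges 270 copies of a seven-node gadget in a hierarchy of larger gadgets in order to produce three different patterns of waiting times. Our network exploits a known effect: queues oscillate when customers choose the shortest one but reach it only after a delay, see for instance He, Yang and Yu~\cite{HYY}. To obtain a single source, we adapt the idea from~\cite{GHS} of attracting flow by short edges to the sinks which then become congested.

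IDE flows are also the subject of Graf's dissertation~\cite{Graf}. Its text was not available to us, so our comparisons refer to the papers above.

\subsection{Our Results}

We prove every existence, termination and non-termination theorem of~\cite{GHS}, whose numbering we take from the arXiv version.

Theorem~\ref{thm:rc} gives right-constant IDE flows for right-constant inflow rates and any number of sinks \cite[Theorems~3.4 and~5.5]{GHS}. It still extends partial equilibria, but needs no derivatives of labels. Theorem~\ref{thm:ex} gives existence for general inflow rates \cite[Theorem~5.8]{GHS}. It uses no fixed point theorem and does not assume the rates to be bounded. Theorem~\ref{thm:term} is termination for a single sink \cite[Theorem~4.6]{GHS}.

Theorem~\ref{thm:cycle} analyzes the example above. From it we derive non-terminating instances with unit capacities and transit times (Theorem~\ref{thm:unit}) and with a single source (Theorem~\ref{thm:source}), which are \cite[Theorems~6.1 and~6.4]{GHS}. The first of these is planar, so planarity does not guarantee termination. This was left open in \cite[Section~7]{GHS}.

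Apart from textbook results, we use only the standard formula for the length of a single fluid queue. We do not revisit the computation of single-sink IDE flows, for which see~\cite{GHS,GHalg}.

\section{The Flow Model}

We use the model of~\cite{GHS}. Each edge $e$ of a finite directed graph $G=(V,E)$ has a transit time $\tau_e>0$ and a capacity $\nu_e>0$. Put $\tau_{\min}=\min_e\tau_e$, and let $\delta^+_v$ and $\delta^-_v$ be the sets of edges leaving and entering $v$. Each of finitely many commodities $i$ has a source $s_i$, a sink $t_i\ne s_i$ reachable from $s_i$, and a locally integrable network inflow rate $u_i\colon\R_{\ge0}\to\R_{\ge0}$.

A \emph{flow over time} consists of locally integrable edge inflow and outflow rates $f^+_{i,e},f^-_{i,e}\colon\R_{\ge0}\to\R_{\ge0}$, with $f^-_{i,e}=0$ on $[0,\tau_e)$. We write $F^\pm_{i,e}(\theta)=\int_0^\theta f^\pm_{i,e}$ and drop the index $i$ for sums over all commodities. Queue length, instantaneous travel time and exit time are
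\[
q_e(\theta)=F^+_e(\theta)-F^-_e(\theta+\tau_e),\qquad
c_e(\theta)=\tau_e+q_e(\theta)/\nu_e,\qquad
T_e(\theta)=\theta+c_e(\theta).
\]
Commodity $i$ arrives at $v$ at rate $b_{i,v}=\one_{v=s_i}u_i+\sum_{e\in\delta^-_v}f^-_{i,e}$. The flow is \emph{feasible} if it is conserved, queues operate at capacity, and edges are first-in-first-out:
\begin{align}
\sum_{e\in\delta^+_v}f^+_{i,e}(\theta)&=b_{i,v}(\theta)
 \quad\text{for $v\ne t_i$, and with ``$\le$'' for $v=t_i$,}\label{eq:cons}\\
f^-_e(\theta+\tau_e)&=\begin{cases}\nu_e&\text{if }q_e(\theta)>0,\\
 \min\{f^+_e(\theta),\nu_e\}&\text{otherwise,}\end{cases}\label{eq:cap}\\
f^-_{i,e}(\theta)&=f^-_e(\theta)\,\frac{f^+_{i,e}(\vartheta)}{f^+_e(\vartheta)}
 \quad\text{for $\theta\ge\tau_e$, where $\vartheta=\min T_e^{-1}(\theta)$ and $0/0=0$.}\label{eq:fifo}
\end{align}
Statements about rates are meant almost everywhere (see Remark~\ref{rem:null}). All rates of a feasible flow are bounded by the locally integrable function $m=\sum_iu_i+\sum_e\nu_e$. Moreover, \eqref{eq:cap} gives
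\begin{equation}\label{eq:der}
q_e'\ge f^+_e-\nu_e,\quad\text{with equality where }q_e>0.
\end{equation}

Let $\ell_{i,v}(\theta)$ be the distance from $v$ to $t_i$ for the edge lengths $c_e(\theta)$. Let $V_i$ be the set of nodes from which $t_i$ is reachable, and $E_i$ the set of edges $vw$ with $v\ne t_i$ and $w\in V_i$. The \emph{slack} of $e=vw\in E_i$ is the continuous function
\[
\sigma_{i,e}=c_e+\ell_{i,w}-\ell_{i,v}\ge0 .
\]
An edge $e$ is \emph{active} for $i$ at time $\theta$ if $e\in E_i$ and $\sigma_{i,e}(\theta)=0$, that is, if it begins a shortest path to $t_i$.

\begin{defn}
An \emph{IDE flow} is a feasible flow in which $f^+_{i,e}(\theta)>0$ only if $e$ is active for $i$ at time $\theta$. If all $u_i$ vanish after some time, the flow \emph{terminates} if $F^+_e(\theta)=F^-_e(\theta)$ for all edges $e$ and all large $\theta$.
\end{defn}

We will work with the usual integrated form of the edge dynamics.

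\begin{lemma}\label{lem:edge}
For given inflow rates $f^+_{i,e}$ of an edge $e$, there are unique outflow rates satisfying \eqref{eq:cap} and \eqref{eq:fifo}. The queue length is
\begin{equation}\label{eq:Q}
q_e(\theta)=\max_{0\le\xi\le\theta}\bigl(F^+_e(\theta)-F^+_e(\xi)-\nu_e(\theta-\xi)\bigr),
\end{equation}
the function $T_e$ is non-decreasing with range $[\tau_e,\infty)$, and the outflow is characterized by
\begin{equation}\label{eq:T}
F^-_{i,e}(T_e(\theta))=F^+_{i,e}(\theta)\quad\text{for all $i$ and all $\theta\ge0$.}
\end{equation}
\end{lemma}

\begin{proof}
It is well known that \eqref{eq:cap} has a unique solution $f^-_e$ and that its queue is given by \eqref{eq:Q}, see Cominetti, Correa and Larr\'e~\cite[Section~2]{CCL}. By \eqref{eq:der}, the locally absolutely continuous function $T_e$ is non-decreasing, and $q_e>0$ on $[\theta,\theta+q_e(\theta)/\nu_e)$. Hence $F^-_e(T_e(\theta))=F^-_e(\theta+\tau_e)+q_e(\theta)=F^+_e(\theta)$, and so $(f^-_e\circ T_e)\,T_e'=f^+_e$.

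Define $f^-_{i,e}$ by \eqref{eq:fifo}. Then $(f^-_{i,e}\circ T_e)\,T_e'=f^+_{i,e}$: where $T'_e(\xi)>0$, the time $\xi$ is the only preimage of $T_e(\xi)$, and where $T'_e(\xi)=0$, both sides vanish. Integration gives \eqref{eq:T}. Since $T_e(0)=\tau_e$ and $T_e(\theta)\to\infty$, this equation determines $F^-_{i,e}$. Summing it over $i$ shows that the rates $f^-_{i,e}$ do add up to $f^-_e$.
\end{proof}

In particular, the inflow of $e$ before time $\phi$ determines its queue up to time $\phi$ and its outflow up to time $T_e(\phi)\ge\phi+\tau_e$. An edge whose inflow rate never exceeds its capacity has no queue and just delays each commodity by $\tau_e$.

\section{Existence of IDE Flows}

The two proofs in this section are independent of each other. Both allow any number of sources and sinks.

\subsection{Right-Constant Network Inflow Rates}

A function is \emph{right-constant} if every point $\theta$ of its domain begins an interval $[\theta,\theta+\eps)$ on which it is constant. Our argument rests on a simple fact: if all edge lengths are affine on a time interval, a path that is shortest at both ends is shortest throughout.

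\begin{theorem}\label{thm:rc}
If all $u_i$ are right-constant, there is an IDE flow with right-constant inflow and outflow rates.
\end{theorem}

\begin{proof}
Consider right-constant inflow rates that form an IDE on an interval $[0,\phi)$ with $0\le\phi\le\infty$, ordered by extension. They are bounded by $m$, so the union of a chain is of the same kind. By Zorn's lemma there is a maximal element.

Its outflow rates are right-constant as far as they are determined. Indeed, for $\tau_e\le\theta<T_e(\phi)$, where $T_e(\infty)=\infty$, let $\xi<\phi$ be the last time with $T_e(\xi)=\theta$. Just to the right of $\xi$, the functions $F^+_{i,e}$ are affine. By \eqref{eq:Q} so is $T_e$, and its slope is positive by the choice of $\xi$. By \eqref{eq:T}, $F^-_{i,e}$ is affine just to the right of $\theta$.

Suppose that $\phi<\infty$. Then all $b_{i,v}$ are determined and constant on some interval $[\phi,\phi+\eps)$. Let $K$ be the non-empty polytope of all $x=(x_{i,e})\ge0$ with $x_{i,e}=0$ for $e\notin E_i$ and $\sum_{e\in\delta^+_v}x_{i,e}=b_{i,v}(\phi)$ for $v\in V_i\setminus\{t_i\}$. Continuing the flow with constant rates $x\in K$ gives the queues
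\[
q^x_e(\phi+z)=\max\Bigl\{0,\;q_e(\phi)+z\Bigl(\sum\nolimits_ix_{i,e}-\nu_e\Bigr)\Bigr\}.
\]
As $K$ is bounded, we can decrease $\eps$ so that the following hold on $[\phi,\phi+\eps]$ for all $x\in K$:
\begin{enumerate}
\item[(a)] queues that are positive at $\phi$ stay positive, so all edge lengths are affine;
\item[(b)] strict inequalities at time $\phi$ between lengths of simple paths persist.
\end{enumerate}
Let $\sigma(x)$ be the vector of slacks at time $\phi+\eps$, with entries $0$ for $e\notin E_i$. It depends continuously on $x$. By Brouwer's theorem, some $x\in K$ equals the Euclidean projection of $x-\sigma(x)$ onto $K$. This means that $\langle\sigma(x),x\rangle\le\langle\sigma(x),y\rangle$ for all $y\in K$. Some $y\in K$ uses only edges of slack zero, so the same is true of $x$.

Thus, if $x_{i,e}>0$, then $e$ begins a path to $t_i$ that is shortest at time $\phi+\eps$. By (b) this path is also shortest at time $\phi$, and by (a) it is shortest in between. So $x$ extends the IDE to $[0,\phi+\eps)$, contradicting maximality.
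\end{proof}

\subsection{Arbitrary Network Inflow Rates}

If we do not ask for right-constant flows, it suffices to update the routes more and more often and to pass to the limit.

\begin{theorem}\label{thm:ex}
Every network with locally integrable inflow rates $u_i$ has an IDE flow. If the $u_i$ are bounded, then so are the rates of this flow.
\end{theorem}

\begin{proof}
For each integer $n\ge1/\tau_{\min}$ we define a feasible flow $f^n$ step by step. At time $k/n$, select for every $i$ and every $v\in V_i\setminus\{t_i\}$ an edge leaving $v$ that is active for $i$. During $[k/n,(k+1)/n)$, send all flow of commodity $i$ arriving at $v$ into this edge. By Lemma~\ref{lem:edge}, the edge outflows during this step are determined by the earlier steps, so $f^n$ is well defined.

All rates are bounded by $m$. By the Arzel\`a--Ascoli theorem, the cumulative flows $F^{n,\pm}_{i,e}$ converge locally uniformly along a subsequence. Their limits satisfy $0\le F^\pm_{i,e}(\beta)-F^\pm_{i,e}(\alpha)\le\int_\alpha^\beta m$ for $\alpha\le\beta$, so they belong to a flow over time $f$ with rates bounded by $m$. The integrated form of \eqref{eq:cons}, as well as \eqref{eq:Q} and \eqref{eq:T}, is preserved under locally uniform limits. Hence $f$ is feasible by Lemma~\ref{lem:edge}, and the queues of $f^n$ converge locally uniformly to those of $f$. The same then holds for the slacks.

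Commodity $i$ uses no edge outside $E_i$. Now let $e\in E_i$ and $\sigma_{i,e}(\theta)>0$. There is a $\delta>0$ such that, for all large $n$ in the subsequence, $e$ is inactive for $i$ in $f^n$ at all times within $2\delta$ of $\theta$. If also $1/n<\delta$, then $F^{n,+}_{i,e}$ is constant within $\delta$ of $\theta$. So $F^+_{i,e}$ is constant near $\theta$, which shows that $f$ is an IDE flow.
\end{proof}

\begin{remark}\label{rem:null}
In~\cite{GHS}, conditions \eqref{eq:cons} and \eqref{eq:cap} and the equilibrium condition are stated for every $\theta$. As there, this can be achieved by changes on a null set. Go through consecutive intervals of length $\tau_{\min}$. On each, first correct the outflow rates where \eqref{eq:cap} fails. Then, wherever one of the other two conditions fails, send the arriving flow into active edges, or let it leave if it is at its sink. No cumulative flow, queue or label changes.
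\end{remark}

\section{Termination of IDE Flows in Single-Sink Networks}

\begin{theorem}\label{thm:term}
If all commodities have the same sink $t$ and all $u_i$ vanish after some time, then every IDE flow terminates.
\end{theorem}

\begin{proof}
Delete the edges leaving $t$ and the nodes that cannot reach $t$, which carry no flow. Write $\ell_v$ for the common label of $v$, and $d(v)\le\ell_v$ for the distance from $v$ to $t$ with respect to $\tau$. Call an edge \emph{heavy} if $F^+_e$ is unbounded. If $e$ is not heavy, then $q_e(\theta)\to0$, because the term in \eqref{eq:Q} is at most $F^+_e(\infty)-\nu_e\theta/2$ for $\xi\le\theta/2$ and at most $F^+_e(\infty)-F^+_e(\theta/2)$ otherwise. This implies:
\begin{itemize}
\item[$(*)$] \emph{If some $\tau$-shortest $v$-$t$ path has no heavy edge, then every edge $e=vw$ with $d(w)\ge d(v)$ is inactive from some time on.}
\end{itemize}
Indeed, $\ell_v(\theta)\to d(v)$, whereas $c_e(\theta)+\ell_w(\theta)\ge\tau_e+d(v)$ at all times.

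\emph{There is no heavy edge.} Otherwise, choose one whose head $v$ minimizes $d(v)$. Summing \eqref{eq:cons} over all nodes other than $t$ and using $F^-_e\le F^+_e$ gives $\sum_{e\in\delta^-_t}F^+_e(\theta)\le\sum_i\int_0^\infty u_i<\infty$, so $v\ne t$. By \eqref{eq:T} and \eqref{eq:cons}, some edge $vw$ is heavy as well, and $d(w)\ge d(v)$ by the choice of $v$. All edges of a $\tau$-shortest $v$-$t$ path have heads closer to $t$ than $v$, so none of them is heavy. By $(*)$, the edge $vw$ is inactive from some time on and cannot be heavy, a contradiction.

\emph{All inflow stops.} Call $e$ \emph{persistent} if $F^+_e$ is not eventually constant. By \eqref{eq:T}, every other edge is eventually empty and without outflow. Since $(*)$ now applies to all nodes, each persistent edge $vw$ has $d(v)>d(w)$. If there is a persistent edge, choose one whose tail $v$ maximizes $d(v)$. The network inflow stops, so by \eqref{eq:cons} some edge $zv$ is persistent. Then $d(z)>d(v)$, a contradiction. Hence all edges are eventually empty.
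\end{proof}

\section{Termination of IDE Flows in Multi-Sink Networks}

We first analyze the example from the introduction and then derive the two restricted versions from it.

\subsection{A Planar Network with Two Sinks}

\begin{theorem}\label{thm:cycle}
There is a planar network with $30$ nodes, two sinks and bounded, finitely lasting inflow rates in which no IDE flow terminates.
\end{theorem}

The nodes are $t_0$, $t_1$ and $v_k,w_k$ for $k\in\Z_{14}$. Indices of $t$ are read modulo $2$. For each $k$ there are four edges (see Figure~\ref{fig:net}):
\[
\begin{array}{c|cccc}
\text{edge}&t_{k+1}v_k&v_kw_k&e_k=w_kt_k&v_kw_{k+1}\\\hline
(\tau,\nu)&(13,7)&(7,7)&(1,1)&(7,7)
\end{array}
\]
The first three form \emph{road $k$}, and the fourth is its \emph{U-turn}. We call the edges of capacity $7$ \emph{wide}. The graph is planar: draw the roads in cyclic order as meridians of a sphere with poles $t_0$ and $t_1$, and each U-turn between the two meridians it joins.

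Let $g$ and $Q$ be the functions of period $49$ that are given on $[0,49)$ by
\[
g=7\cdot\one_{[0,7)},\qquad Q(\theta)=\min\{6\theta,\,49-\theta\}.
\]
Then $Q$ is continuous and $Q'=g-1$. Put $g_k(\theta)=g(\theta-14k)$ and $Q_k(\theta)=Q(\theta-14k)$. These functions depend only on $k$ modulo $7$. As $k$ runs through the seven indices of one parity, $14k$ runs through all multiples of $7$ modulo $49$.

For each $k$, there is a commodity with source $w_k$, sink $t_{k+1}$ and inflow rate
\begin{equation}\label{eq:u}
u_k=Q_k(0)\cdot\one_{[0,1)}+g_k\cdot\one_{[0,21)}.
\end{equation}
The first summand sets up the queue of $e_k$. The second supplies it until flow starts to arrive through the U-turns.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Consider any IDE flow. The tail of a wide edge is not a source and has total incoming capacity $7$, so wide edges never have a queue. We show for $n=21,28,35,\dots$:
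\begin{itemize}
\item[$(P_n)$] \emph{During $[0,n)$, each edge $e_k$ has inflow rate $Q_k(0)\cdot\one_{[0,1)}+g_k$, and all of this flow has sink $t_{k+1}$.}
\end{itemize}
This proves the theorem. No flow reaches a node $w_k$ through an edge before time $1+13+7=21$, so $(P_{21})$ holds by \eqref{eq:u}. Assume $(P_n)$. We follow the flow for one round and disregard integer times, which form a null set.

\emph{At the bottlenecks.} The value $Q_k(0)$ is a multiple of $7$, and if it is zero, then $g_k=7$ on $[0,1)$. So the inflow rate of $e_k$ exceeds $1$ on $[0,1)$. For $\theta\in[1,n]$ we have
\[
F^+_{e_k}(\theta)-\theta=Q_k(0)+\int_0^\theta(g_k-1)=Q_k(\theta)\ge0 .
\]
Hence, for all $\theta\le n$, the maximum in \eqref{eq:Q} is attained at $\xi=0$, and $F^-_{e_k}(\theta+1)=\theta$. During $[1,n)$, the edge $e_k$ therefore has queue length $Q_k$ and outflow rate $1$. Each of $t_0,t_1$ then receives flow at rate $7$, all of it bound for the other one.

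\emph{At $t_0$ and $t_1$.} Let $\theta\in[1,n)$. The simple paths from one of these nodes to the other are the seven roads of one parity, and road $k$ has length $21+Q_k(\theta)$. Now
\[
Q_k(\theta)<6\iff\theta-14k\in(-6,1)\pmod{49},
\]
and this holds for exactly one $k$ of each parity. That road is the unique shortest path, and its length is less than $27$. So flow with sink $t_k$ enters road $k$ at rate $g_k(\theta+6)$.

\emph{At the U-turns.} It follows that, at times $\theta\in[14,n)$, flow reaches $v_k$ at rate $g_k(\theta-7)$. When this rate is positive, we have $\theta-14k\in(7,14)$ and $\theta-14(k+1)\in(-7,0)$ modulo $49$. Thus $Q_k(\theta)>35$ and $Q_{k+1}(\theta)<7$, and the distance from $v_k$ to $t_k$ is
\[
\text{more than }7+1+35=43\text{ via }w_k,\qquad
\text{less than }7+1+7+27=42\text{ via }w_{k+1}.
\]
So all flow takes the U-turn. It reaches $w_{k+1}$ at rate $g_k(\theta-14)=g_{k+1}(\theta)$ for $\theta\in[21,n+7)$, and its sink is $t_k=t_{k+2}$. No other flow reaches $w_{k+1}$ during this interval. This proves $(P_{n+7})$.
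\end{proof}

\subsection{Unit Capacities and Transit Times}

Both remaining constructions use the fact that equally attractive edges do not build up queues as long as their total capacity suffices. The proof uses the quadratic potential familiar from queueing theory.

\begin{lemma}\label{lem:bal}
Consider a feasible flow, a set $A$ of edges and an interval $[\alpha,\beta)$, and put $h_e(\theta)=c_e(\theta)-c_e(\alpha)$. Suppose that during this interval $\sum_{e\in A}f^+_e\le\sum_{e\in A}\nu_e$, and that flow enters $e\in A$ only when $h_e=\min_{a\in A}h_a$. Then $q_e(\theta)\le q_e(\alpha)$ for all $e\in A$ and $\theta\in[\alpha,\beta)$. If the two sums are equal on the interval, then $f^+_e=\nu_e$ there for all $e\in A$.
\end{lemma}

\begin{proof}
Let $\eta_e=\max\{h_e,0\}$ and $\Phi=\frac12\sum_{e\in A}\nu_e\eta_e^2$. Where $\eta_e>0$ the queue of $e$ is positive, so \eqref{eq:der} and the assumptions give
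\[
\Phi'=\sum_{e\in A}\eta_e\,(f^+_e-\nu_e)\le\Bigl(\min_{a\in A}\eta_a\Bigr)\sum_{e\in A}(f^+_e-\nu_e)\le0 .
\]
Since $\Phi(\alpha)=0$, we get $\Phi=0$, which is the first claim. By \eqref{eq:der} again, $\int_\alpha^\theta(f^+_e-\nu_e)\le q_e(\theta)-q_e(\alpha)\le0$. In the case of equality these integrals sum to zero, so each of them vanishes for every $\theta$.
\end{proof}

\begin{theorem}\label{thm:unit}
There is a planar network with two sinks, bounded, finitely lasting inflow rates and $\tau_e=\nu_e=1$ for all edges in which no IDE flow terminates.
\end{theorem}

\begin{proof}
In the network of Theorem~\ref{thm:cycle}, replace each wide edge $e$ by a bundle of seven internally disjoint paths, each made of $\tau_e$ unit edges. The graph remains planar. Within a bundle, only the seven first edges can have a queue, and an IDE flow enters only those among them whose queue is shortest. Their total inflow rate is at most $7$, so by Lemma~\ref{lem:bal} with $\alpha=0$ they never have a queue. Hence the bundle always has length $\tau_e$ and delays all flow by $\tau_e$, exactly as the wide edge did. The proof of Theorem~\ref{thm:cycle} now applies unchanged.
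\end{proof}

\subsection{A Single Source}

\begin{theorem}\label{thm:source}
There is a network with one source, two sinks and bounded, finitely lasting inflow rates in which no IDE flow terminates.
\end{theorem}

\begin{proof}
We extend the network of Theorem~\ref{thm:cycle} so that a new source $s$ delivers the inflows \eqref{eq:u} with a delay of $8$. Each $u_k$ is constant between consecutive integers. For every pair $(k,r)$ with $r\in\{0,\dots,20\}$ and $\rho=u_k(r)>0$, put $\mu=\rho/(r+26)$ and add a new node $y$ with three edges:
\[
\begin{array}{c|ccc}
\text{edge}&sy&yt_{k+1}&yw_k\\\hline
(\tau,\nu)&(2,\rho+\mu)&(1,\mu)&(r+5,\rho)
\end{array}
\]
For $i\in\{0,1\}$, let $A_i$ be the set of edges $sy$ with $t_{k+1}=t_i$. Since $u_{k+7}=u_k$, the sets $A_0$ and $A_1$ have the same total capacity $C$. Replace the old commodities by two new ones, where commodity $i$ has source $s$, sink $t_i$ and inflow rate $C\cdot\one_{[0,2)}$. Consider any IDE flow.

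\emph{At $s$.} During $[0,2)$, only the edges leaving $s$ carry flow. The total volume is at most $4C$, so some edge of $A_i$ has waiting time at most $4$, and $\ell_{i,s}\le2+4+1=7$. A path to $t_i$ that starts in $A_{1-i}$ contains a whole road or an edge $yw_k$, so its length is at least $2+5+1=8$. Hence commodity $i$ uses only $A_i$. All heads of these edges have distance $1$ from $t_i$. By Lemma~\ref{lem:bal}, each edge $sy$ receives flow exactly at its capacity.

\emph{At $y$.} Thus flow with sink $t_{k+1}$ reaches $y$ at rate $\rho+\mu$ during $[2,4)$, and at no other time. Flow on $yt_{k+1}$ leaves the network at the end of this edge, and no flow reaches a node $w_j$ before time $7$. So the old edges are empty during $[2,4)$, and $w_k$ has distance $1+21=22$ from $t_{k+1}$. Without queues, the routes via $yt_{k+1}$ and $yw_k$ therefore have lengths $1$ and $r+27$.

The waiting time on $yt_{k+1}$ grows at rate at most $\rho/\mu=r+26$. Hence this edge takes all flow during $[2,3)$, and at time $3$ the two routes are equally long. By Lemma~\ref{lem:bal}, applied to the two edges leaving $y$ and the interval $[3,4)$, the edge $yw_k$ then has inflow rate $\rho$. It delivers this flow to $w_k$ during $[r+8,r+9)$.

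Altogether, the new edges supply $w_k$ with flow bound for $t_{k+1}$ at rate $u_k(\theta-8)$ from time $8$ on, and with nothing before. No new edge leaves an old node, so the new edges do not affect the labels of old nodes. The proof of Theorem~\ref{thm:cycle} distinguishes flow only by its sink, so it applies with all times shifted by $8$.
\end{proof}

\section{Summary and Open Problems}

We obtained the existence of IDE flows by compactness, their termination for one sink by two extremal choices, and their non-termination for two sinks from a single periodic queue profile. The last construction also shows that termination can fail in planar networks.

The network of Theorem~\ref{thm:cycle} was chosen for ease of verification, and we do not claim that $30$ nodes is the minimum. The subdivision in Theorem~\ref{thm:unit} raises the number of nodes to more than two thousand, so for unit edges the gain over~\cite{GHS} lies in the description and the proof rather than in the size. It remains open how small a non-terminating instance can be, with or without unit edges.

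\end{document}
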